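\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,latexsym,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm b}_{\mathrm f}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
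\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Cofiniteness in codimension one]{Cofiniteness in codimension one and associated primes of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring, $I$ an ideal, and $M$ a finitely generated $R$-module. We show that the modules $\ext^i_R(R/I,H^j_I(M))$, $i\ge 0$, each have finitely many associated primes as soon as one of the following holds:
\begin{enumerate}[(a)]
\item $\dim M\le 4$;
\item $\dim M/IM\le 3$;
\item $\dim M\le j+2$;
\item $R$ is regular and $\dim R\le 5$.
\end{enumerate}
Under (a), (b) or (c), the module $H^j_I(M)$ is moreover $I$-cofinite away from finitely many primes.

We also show that $H^j_I(M)$ has closed support whenever $\dim M\le 5$, which settles a question of Bhatt and Ma. With each bound lowered by one, these results hold over all Noetherian rings. Known examples show that every bound is optimal.
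\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$ and let $M$ be a finitely generated $R$-module. Although $H^j_I(M)$ is rarely finitely generated, it often has only finitely many associated primes. Huneke and Sharp \cite{HS} and Lyubeznik \cite{L1}, \cite{L2} proved this for $M=R$ when $R$ is a regular local ring which contains a field or is unramified. It fails in general, by examples of Singh \cite{Si} and Katzman \cite{Kz}, and Ma \cite{Ma} has recently shown that it fails for ramified regular local rings. Katzman's example is a five-dimensional local ring $R$ with $\dim R/I=4$.

On the positive side, let $R$ be local. Marley \cite{Mar} proved that $\ass H^j_I(M)$ is finite if $\dim M\le 3$, if $j\ge \dim M-1$, if $R$ has dimension four and is regular on the punctured spectrum, or if $M$ is torsion-free over an unramified regular local ring of dimension five. Marley and Vassilev \cite{MV} studied the associated primes of all the modules $\ext^i_R(R/I,H^j_I(M))$. For regular $R$ they obtained finiteness when $\dim M\le 3$, when $\dim R\le 4$, and, under Serre conditions and further hypotheses, when $\dim M/IM$ is two or three. They also asked what happens over a regular local ring of dimension five. Bahmanpour and Naghipour \cite{BN} later removed all extra hypotheses in the case $\dim M/IM\le 2$; see also \cite{BQ}. For a reduction of the case $\dim M=4$ to $j=2$, see \cite[Corollary 3.26]{DHM}.

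The purpose of this paper is to close the gap between these theorems and Katzman's example. Our main result, proved in section 3, is the following.

\begin{thm}\label{main}
Let $R$ be a Noetherian local ring, $I$ an ideal, $M$ a finitely generated $R$-module, and $j\ge 0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\dim M\le 4$;
\item $\dim M/IM\le 3$;
\item $\dim M\le j+2$;
\item $\dim R\le 5$ and $R$ is locally factorial (for instance, regular).
\end{enumerate}
Then $\ass H^j_I(M)$ is finite, and so is $\ass\ext^i_R(R/I,H^j_I(M))$ for each $i$. In cases (a), (b) and (c), $H^j_I(M)_p$ is $I_p$-cofinite for all primes $p$ outside a finite set.

The same statements hold over an arbitrary Noetherian ring if each of the four bounds is lowered by one.
\end{thm}

Parts (a) and (b) contain all four cases of \cite[Theorem 1.1]{MV}, with no hypothesis on the singularities of $R$ or the depth of $M$. Part (d) answers the question of Marley and Vassilev. None of the bounds can be raised, and the assertion on cofiniteness is false in case (d); see Examples \ref{katz} and \ref{mvex}. According to \cite{Bh}, a recent preprint of Boix \cite{Bo} establishes the finiteness of $\ass H^j_I(R)$ for five-dimensional regular local rings. We have not seen that preprint, and it may overlap with (d).

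Recall from \cite{Ha} that an $I$-torsion module $H$ is \emph{$I$-cofinite} if all the modules $\ext^i_R(R/I,H)$ are finitely generated. It is known that $H^j_I(M)_p$ is $I_p$-cofinite if $\dim (M/IM)_p\le 1$ or $\dim M_p\le j$ (\cite{DM}, \cite{Yo}). In section 2 we prove that under either condition $H^j_I(M)$ is cofinite on a Zariski \emph{neighborhood} of $p$. Thus, over any Noetherian ring, local cohomology is cofinite outside a closed subset of codimension at least two in $\supp M/IM$. The codimension zero case is a close relative of the generic freeness theorems in \cite{Sm} and \cite{HY}. For the top local cohomology module we cut down by generic hypersurfaces to a surface, where the ring structure of the ideal transform can be used. The other cohomological degrees are reduced to the top one by truncating complexes over a $p$-adic completion.

Our second result concerns supports. Huneke, Katz and Marley \cite{HKM} showed that local cohomology has closed support over local rings of dimension at most four. Bhatt and Ma \cite{BM} recently found non-closed supports over rings of dimension five and over local rings of dimension six. In \cite[Remark 1.4]{BM} they raise the two remaining cases, namely dimension four and local dimension five. We show that neither contains a counterexample.

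\begin{thm}\label{main2}
Let $R$ be a Noetherian ring, $I$ an ideal, and $M$ a finitely generated $R$-module. If $\dim M\le 4$, or if $R$ is local and $\dim M\le 5$, then $\supp H^j_I(M)$ is closed for every $j$.
\end{thm}

Throughout, $R$ is a commutative Noetherian ring and $I$ is an ideal of $R$. The zero module has dimension $-1$, and the dimension of a prime $Q$ means $\dim R/Q$. We write $\cd(I,M)$ for the largest $j$ with $H^j_I(M)\ne 0$, and $\Dbf(R)$ for the derived category of complexes with bounded, finitely generated cohomology. For such a complex, $H^j_I(M)=H^j(\RG_IM)$, and $\supp M$ is the support of its cohomology. Our general references are \cite{Mat} and \cite{BS}.

\section{Preliminary Results}

We use the ideals introduced in \cite[Definition 2.2]{MV}, without assuming that $R$ is local.

\begin{df}
For a finitely generated $R$-module $M$ put
$$D^j(I,M)=\{s\in R\mid H^j_I(M)_s \text{ is $I_s$-cofinite}\},\qquad D(I,M)=\bigcap_j D^j(I,M).$$
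A statement holds \emph{near} a prime $p$ if it holds after inverting a single element $s\notin p$.
\end{df}

These sets are ideals by \cite[Lemma 2.1]{MV}, and $D^j(I,M)=R$ for large $j$. The module $H^j_I(M)$ is $I$-cofinite near $p$ exactly when $p\not\supseteq D^j(I,M)$. The next two remarks collect the standard facts that we need.

\begin{rmk}\label{cof}
Let $H$ be an $I$-torsion module.
\begin{enumerate}[(a)]
\item $H$ is $I$-cofinite if and only if its Koszul cohomology modules on a generating set of $I$ are finitely generated \cite[Theorem 2.1]{Me}. In that case $\ext^i_R(N,H)$ is finitely generated for all $i$ and all finitely generated $N$ with $\supp N\subseteq \V(I)$ \cite[Lemma 4.2]{HK}. Hence cofiniteness depends only on $\sqrt I$ and is unaffected by a module-finite change of rings.
\item Cofiniteness is preserved by flat base change $R\to R'$. It descends if the image of $\spec R'$ contains $\V(I)$, since $R/I\to R'/IR'$ is then faithfully flat.
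\item If $x\in I$ and both $0:_Hx$ and $H/xH$ are $I$-cofinite, then so is $H$ \cite[Corollary 3.4]{Me}.
\item If $H$ is $I$-cofinite then $\ass H=\ass\Hom_R(R/I,H)$ is finite. So if $H$ is $I$-cofinite near $p$, then $H\to H_p$ is injective near $p$. If moreover $H_p=0$, then $H=0$ near $p$.
\item If $M\in \Dbf(R)$ and $H^i_I(M)$ is $I$-cofinite for all $i\ne j$, then so is $H^j_I(M)$. For modules this is \cite[Proposition 2.5]{MV}. In general, the complexes $C$ for which every $\ext^i_R(R/I,C)$ is finitely generated form a triangulated category. It contains $\RG_IM$ and the truncations of $\RG_IM$ to degrees $<j$ and $>j$, so it contains $H^j_I(M)$.
\end{enumerate}
\end{rmk}

\begin{rmk}\label{cd}
Let $L$ and $M$ be finitely generated modules.
\begin{enumerate}[(a)]
\item If $\supp L\subseteq\supp M$ then $\cd(I,L)\le \cd(I,M)$ \cite[Theorem 2.2]{DNT}. So for $c\ge \cd(I,M)$ the functor $H^c_I$ is right exact on finitely generated modules supported in $\supp M$.
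\item Suppose $R$ is complete local, $I\ne R$, and $\dim L\le d$. Then $H^d_I(L)\neq 0$ if and only if some $Q\in\supp L$ has $\dim R/Q=d$ and $\dim R/(I+Q)=0$. This is the Hartshorne--Lichtenbaum vanishing theorem (HLVT) \cite[8.2.1]{BS}, combined with (a).
\end{enumerate}
\end{rmk}

This section is devoted to the following theorem.

\begin{thm}\label{near}
Let $M$ be a finitely generated $R$-module, $p$ a prime, and $j\ge0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\dim M_p\le j$;
\item $\dim (M/IM)_p\le 1$;
\item $\dim M_p\le 2$.
\end{enumerate}
Then $H^j_I(M)$ is $I$-cofinite near $p$.
\end{thm}

Case (c) follows from (b). Indeed, $H^0_I(M)$ is finitely generated. For $j>0$ we may replace $M$ by $M/\Gamma_I(M)$, and then $I$ contains a nonzerodivisor on $M$, so that $\dim(M/IM)_p\le 1$. Cases (a) and (b) are Propositions \ref{top} and \ref{dimone} below. If $I\not\subseteq p$ or $M_p=0$, then all $H^j_I(M)$ vanish near $p$; we discard these cases without comment. We begin with two simple lemmas.

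\begin{lem}\label{sub}
Let $G$ be a module which is $I$-cofinite near $p$, and let $F\subseteq G$ be a submodule such that $F_p$ is finitely generated over $R_p$. Then $F$ and $G/F$ are $I$-cofinite near $p$.
\end{lem}

{\it Proof:} We may assume that $G$ is $I$-cofinite and embeds in $G_p$. Some power $I^k$ kills $F_p$, and therefore kills $F$. Thus $F$ is a submodule of the finitely generated module $\Hom_R(R/I^k,G)$. Both assertions follow.
\qed

\begin{lem}\label{cdnear}
Let $M$ be a finitely generated $R$-module.
\begin{enumerate}[(a)]
\item If $\dim M_p\le d$, then $\cd(I,M)\le d$ near $p$.
\item If $\cd(I,M_p)\le 1$, then $\cd(I,M)\le 1$ near $p$.
\end{enumerate}
\end{lem}

{\it Proof:} By Remark \ref{cd}(a) we may pass to $R/\ann M$ and assume $M=R$.

(a) Choose $x_1,\dots,x_d\in I$ in turn, with $x_k$ outside those minimal primes of $(x_1,\dots,x_{k-1})$ which do not contain $I$. A prime containing all the $x_k$ but not $I$ has height at least $d$, so it is not contained in $p$. Hence $I$ and $(x_1,\dots,x_d)$ have the same radical in $R_p$, and therefore near $p$.

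(b) Let $A=\Gamma(\spec R-\V(I),\OO)$ be the ideal transform. By \cite[6.3.1, 6.3.5]{BS}, $\cd(I,R)\le 1$ if and only if $1\in IA$. The formation of $A$ commutes with localization, and if $1\in IA_p$ then $s\in IA$ for some $s\notin p$.
\qed

We first treat codimension zero. The device of cutting by an element outside the attached primes is borrowed from \cite{BN}.

\begin{prop}\label{dimzero}
Suppose $\dim (R/I)_p\le 0$ and $M\in\Dbf(R)$. Then every $H^j_I(M)$ is $I$-cofinite near $p$.
\end{prop}

{\it Proof:} We use induction on $n=\dim\supp M_p$. If $n\le 0$, the cohomology of $M$ is $I$-torsion near $p$, and there $\RG_IM\cong M$.

Let $n>0$ and write $H^j=H^j_I(M)$. The $R_p$-modules $H^j_p$ are Artinian, and almost all are zero. No non-maximal prime of $R_p$ contains $I$. So we may choose $x\in I$ outside the minimal primes of $\supp M_p$ and outside the non-maximal attached primes of all the $H^j_p$. Then $(H^j/xH^j)_p$ has finite length for every $j$. The cone $C$ of multiplication by $x$ on $M$ has $\dim\supp C_p<n$, and there are exact sequences
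$$0\to H^j/xH^j\to H^j_I(C)\to 0:_{H^{j+1}}x\to 0.$$
The middle terms are $I$-cofinite near $p$ by induction, and hence so are the outer terms by Lemma \ref{sub}. Now apply Remark \ref{cof}(c).
\qed

We turn to part (a) of Theorem \ref{near}. It will be necessary to separate the analytic branches which meet $\V(I)$ only at the closed point from the others.

\begin{nota}\label{c}
Let $(S,\fn)$ be a complete local ring with $\dim S\le d$, and let $I\subseteq\fn$. Consider the primes $Q$ with $\dim S/Q=d$ and $\dim S/(I+Q)=0$. Let $\fc$ be the intersection of the primary components of $0$ belonging to these primes, with $\fc=S$ if there are none. No such $Q$ lies in the support of the module $\fc$, so HLVT gives
$$H^d_I(\fc)=0.$$
All associated primes of $S/\fc$ have dimension $d$, and $\V(I+\fc)\subseteq\{\fn\}$. In particular $H^i_I(S/\fc)=H^i_\fn(S/\fc)$ for all $i$.
\end{nota}

\begin{lem}\label{surface}
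If $\dim R_p\le 2$, then $H^2_I(R)$ is $I$-cofinite near $p$.
\end{lem}

{\it Proof:} We may assume $\Gamma_I(R)=0$. Let $S$ be the completion of $R_p$, define $\fc$ as above with $d=2$, and put $\fc'=\ann_S\fc$. A two-dimensional prime $Q\supseteq\fc$ has $\fc_Q=0$, so it does not contain $\fc'$. Hence $\V(\fc+\fc')$ is finite, and none of its non-maximal primes contains $I$. By prime avoidance there is a nonzerodivisor $a$ of $R$ in $I$ such that
\begin{equation}\label{choice}
\V(\fc+\fc'+aS)\subseteq\{\fn\}.
\end{equation}
As in the proof of Lemma \ref{cdnear}(a), there is $b\in I$ such that $I$ and $(a,b)$ have the same radical near $p$. We may therefore assume $I=(a,b)$.

Put $U=\spec R-\V(I)$, $H=H^2_I(R)=H^1(U,\OO)$, and $L=(R/aR)_b$. Multiplication by $a$ on $\OO_U$ gives an exact sequence
$$\Gamma(U,\OO)\to L\to H\xrightarrow{\ a\ }H\to 0.$$
Thus $H=aH$ and $0:_Ha\cong L/B$, where $B$ is the image of $\Gamma(U,\OO)$. Note that $B$ is an $R$-\emph{subalgebra} of $L$. Write $\hat L$, $\hat B$, $\hat U$ for the base changes to $S$. By flatness, $\hat B$ is the image of $\Gamma(\hat U,\OO)$ in $\hat L$.

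{\it Claim:} $\hat B$ is a finitely generated $S$-algebra, and $\hat B/b\hat B$ is a finitely generated $S$-module.

We have $\fc\fc'=0$, and $\fc\hat L+\fc'\hat L=\hat L$ by \eqref{choice}. Hence
$$\hat L=\hat L/\fc'\hat L\times \hat L/\fc\hat L,$$
and $\fc\hat L$ is the first factor. Since $a$ is a nonzerodivisor on $\fc$ and $H^1(\hat U,\fc)=H^2_I(\fc)=0$, the map $\Gamma(\hat U,\fc)\to(\fc/a\fc)_b$ is onto. It follows that $\fc\hat L\subseteq\hat B$, and so
$$\hat B=\hat L/\fc'\hat L\times B'',$$
where $B''$ is the image of $\Gamma(\hat U,\OO)$ in $\hat L/\fc\hat L$. The map to $\hat L/\fc\hat L$ factors through $\Gamma(\hat U,S/\fc)$. This is a finitely generated $S$-module: the complete ring $S/\fc$ has only two-dimensional associated primes, so $H^1_I(S/\fc)=H^1_\fn(S/\fc)$ has finite length \cite[9.5.2]{BS}. Thus $B''$ is module-finite over $S$. The first factor of $\hat B$ is a quotient of $S_b$, and $b$ is a unit in it. The claim follows.

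By the claim and faithful flatness, there is a finitely generated $R$-subalgebra $B_0\subseteq B$ with $(B_0)_p=B_p$, and $(B_0/bB_0)_p$ is module-finite over $R_p$. The finitely many algebra generators of $B_0/bB_0$ are then integral over $R$ near $p$. So $B_0/bB_0$ is a finitely generated module near $p$.

Let $G=L/B_0$. As $L=(B_0)_b$, the module $G$ is $I$-torsion, $G=bG$, and $0:_Gb\cong B_0/bB_0$. By Remark \ref{cof}(c), $G$ is $I$-cofinite near $p$. Its submodule $B/B_0$ vanishes at $p$, so $L/B\cong 0:_Ha$ is $I$-cofinite near $p$ by Lemma \ref{sub}. Since $H=aH$, another application of Remark \ref{cof}(c) finishes the proof.
\qed

In higher dimension we cut by a generic element of $I$. Given generators $a_1,\dots,a_r$ of $I$, let $T=T_1,\dots,T_r$ be indeterminates and put
$$x=a_1T_1+\cdots+a_rT_r.$$
For a local ring $(S,\fn)$ and an $S$-module $K$, write $S(T)=S[T]_{\fn S[T]}$ and $K(T)=K\otimes_SS(T)$.

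\begin{lem}\label{bertini}
Let $S$ be a complete local domain of dimension $d\ge 3$, and let $I\neq0$ be an ideal with $\dim S/I\ge 1$. Then $\cd(I,S(T)/(x))\le d-2$.
\end{lem}

{\it Proof:} The normalization $\tilde S$ of $S$ is a complete local domain, finite over $S$, and $\tilde S(T)=\tilde S\otimes_SS(T)$. The $S(T)$-modules $S(T)/(x)$ and $\tilde S(T)/(x)$ have the same support. By Remark \ref{cd}(a) we may assume that $S$ is normal.

Let $C$ be the completion of $S(T)$. Since $S(T)$ is excellent, $C$ is a normal domain of dimension $d$ \cite[Theorem 32.2]{Mat}. After inverting $a_i$, the ring $S[T]/(x)$ becomes a polynomial ring over $S_{a_i}$, and so is normal. The map $S(T)/(x)\to C/xC$ is regular, so $C/xC$ is normal outside $\V(IC)$. In particular, distinct irreducible components of $\spec C/xC$ meet only inside $\V(IC)$.

Let $W$ be one of these components. If it is the only one, it contains $\V(IC)$, which has positive dimension. Otherwise we use Grothendieck's connectedness theorem \cite[\S19.2]{BS}: as $C$ is a complete local domain of dimension at least three, the punctured spectrum of $C/xC$ is connected. So $W$ meets another component in a non-closed point, and this point lies in $\V(IC)$. In both cases $\dim(W\cap \V(IC))\ge1$. Since $\dim C/xC=d-1$, the lemma follows from HLVT.
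\qed

\begin{lem}\label{finlen}
Let $S$ be a local ring with $\dim S\le d$, where $d\ge 3$, and let $I$ be a proper ideal. Then $H^{d-1}_I(S)\otimes_SS(T)/(x)$ has finite length over $S(T)$.
\end{lem}

{\it Proof:} The map $S(T)\to \hat S(T)$ is flat and local, and its closed fiber is a field. So we may assume that $(S,\fn)$ is complete. With $\fc$ as in Notation \ref{c}, the sequence
$$H^{d-1}_I(\fc)\to H^{d-1}_I(S)\to H^{d-1}_\fn(S/\fc)\to 0$$
is exact. We tensor it with $S(T)/(x)$ and examine the outer terms.

Since $\cd(I,\fc)\le d-1$, the first term becomes $H^{d-1}_I(\fc(T)/x\fc(T))$. We show that this is zero. By Remark \ref{cd}(a) it suffices to check that $\cd(I,A(T)/(x))\le d-2$ for $A=S/Q$, where $Q\in\supp\fc$. This is clear if $IA=0$. If $IA\ne0$ and $\dim A<d$, then $\dim A(T)/(x)\le d-2$. If $IA\neq 0$ and $\dim A=d$, then $\dim A/IA\ge1$ by the definition of $\fc$, and Lemma \ref{bertini} applies.

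By Matlis duality, $H^{d-1}_\fn(S/\fc)\cong\Hom_S(K,E)$, where $E$ is the injective hull of $S/\fn$ and $K$ is a finitely generated $S/\fc$-module. The module $E(T)$ is the injective hull of the residue field of $S(T)$. Hence the third term becomes
$$\Hom_{S(T)}(0:_{K(T)}x,\ E(T)).$$
The associated primes of $(K/\Gamma_I(K))(T)$ are extended from primes of $S$ not containing $I$, so none of them contains $x$. Thus $0:_{K(T)}x\subseteq \Gamma_I(K)(T)$. This module has finite length, because $\V(I+\fc)\subseteq\{\fn\}$.
\qed

We can now prove part (a) of Theorem \ref{near}.

\begin{prop}\label{top}
If $M$ is finitely generated and $\dim M_p\le d$, then $H^d_I(M)$ is $I$-cofinite near $p$.
\end{prop}

{\it Proof:} We use induction on $d$. For $d\le 1$ the result follows from Lemma \ref{cdnear}(a) and Remark \ref{cof}(e). Let $d\ge 2$. We may assume $\ann M=0$. The trivial extension $R\ltimes M$ is module-finite over $R$, has the same spectrum, and has $M$ as a direct summand. So we may assume $M=R$, and then that $\Gamma_I(R)=0$. The case $d=2$ is Lemma \ref{surface}.

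Let $d\ge3$. Put $R'=R[T]$, $p'=pR'$, and $H^i=H^i_I(R')$. As $I$ contains a nonzerodivisor, $x$ is a nonzerodivisor of $R'$, and $\dim (R'/xR')_{p'}\le d-1$. There is an exact sequence
$$0\to H^{d-1}/xH^{d-1}\to H^{d-1}_I(R'/xR')\to 0:_{H^d}x\to 0.$$
The middle term is $IR'$-cofinite near $p'$ by induction. The first term has finite length at $p'$ by Lemma \ref{finlen}. So $0:_{H^d}x$ is $IR'$-cofinite near $p'$ by Lemma \ref{sub}. Also $H^d/xH^d$ embeds in $H^d_I(R'/xR')$, which vanishes near $p'$ by Lemma \ref{cdnear}(a). Hence $(H^d)_g$ is $IR'_g$-cofinite for some $g\in R'-p'$.

Choose a coefficient $s$ of $g$ with $s\notin p$. Then $R_s\to R'_{sg}$ is faithfully flat, so $H^d_I(R)_s$ is $I_s$-cofinite.
\qed

For part (b) we need to complete. For $s\notin p$, let $R_{\{s\}}$ be the $p$-adic completion of $R_s$. It is Noetherian and flat over $R$, and $R_{\{s\}}/p^kR_{\{s\}}=(R/p^k)_s$ for all $k$. So $pR_{\{s\}}$ is prime, and its local ring has the same completion as $R_p$. To \emph{complete along $p$} will mean to replace $R$ by $R_{\{s\}}$ for a suitable $s$, and all ideals and complexes by their extensions.

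Doing this twice amounts to doing it once. Indeed, an element $s'\in R_{\{s\}}-pR_{\{s\}}$ is congruent modulo $p$ to a unit multiple of some $t\in R-p$, and then $(R_{\{s\}})_{\{s'\}}=R_{\{st\}}$. The operation preserves the dimensions of localizations at $p$. It also preserves vanishing, annihilation and cofiniteness of local cohomology modules. Hence any finite list of such properties which hold near $p$ can be made to hold globally by completing along $p$.

We shall use the following theorem of Porta, Shaul and Yekutieli \cite[Theorem 0.4 and the discussion preceding it]{PSY}.

\begin{thm}\label{psy}
Suppose $R$ is $p$-adically complete. Then $\RG_p$ is an equivalence from $\Dbf(R)$ to the full subcategory of the derived category consisting of the complexes $C$ with bounded, $p$-torsion cohomology for which every $\ext^i_R(R/p,C)$ is finitely generated.
\end{thm}

In particular, every bounded complex with $p$-cofinite cohomology modules lies in the essential image of this functor.

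\begin{lem}\label{topcx}
Let $I\subseteq p$ and $N\in\Dbf(R)$, and suppose that $H^i_p(N)_p=0$ for all $i>j$. After completing along $p$, the following hold:
\begin{enumerate}[(a)]
\item $H^i_I(N)=0$ for all $i>j$;
\item $H^j_I(N)$ is killed by an ideal $\fa$ with $\V(I+\fa)\subseteq \V(p)$;
\item $H^j_I(N)$ is $I$-cofinite.
\end{enumerate}
\end{lem}

{\it Proof:} We first prove (b) for $H=H^d_I(L)$, where $L$ is a finitely generated module with $\dim L_p\le d$. By Proposition \ref{top} we may assume that $H$ is $I$-cofinite and embeds in $H_p$. For primes $q\subsetneq p$ we have $\dim L_q<d$, so $H_q=0$. Hence $\ass H\subseteq\{p\}$, and $H$ is $p$-torsion.

Complete along $p$. By Remark \ref{cof}(a), $H$ is $p$-cofinite, so $H\cong\RG_pP$ for some $P\in\Dbf(R)$. Let $K$ be the Koszul complex on generators of $I$. The cohomology of $K\otimes H$ is finitely generated and $p$-torsion. Therefore
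$$\RG_p(K\otimes H)\cong K\otimes H\cong\RG_p(K\otimes P),$$
and Theorem \ref{psy} gives $K\otimes P\cong K\otimes H$. Consequently
$$\supp P\cap \V(I)=\supp(K\otimes P)\subseteq \V(p).$$
Let $\fa$ be the annihilator of the finitely generated module $\operatorname{End}_{\Dbf(R)}(P)$. Then $\V(\fa)=\supp P$, and $\fa$ kills $H=H^0_p(P)$, as required.

Now let $N$ be as in the statement. The hypothesis implies that
$$\dim H^k(N)_p\le j-k\quad\text{whenever } H^k(N)_p\neq0.$$
To see this, work over the completion of $R_p$, with normalized dualizing complex $\omega$. By local duality, $\mathrm{R}\!\Hom(N,\omega)$ has cohomology only in degrees $\ge -j$. Dualize again and use that $\dim\ext^{-i}(L,\omega)\le i$ for finitely generated $L$.

By Lemma \ref{cdnear}(a) and the case already treated, after completing along $p$ we have $H^i_I(H^k(N))=0$ for $i+k>j$, and each $H^{j-k}_I(H^k(N))$ is killed by an ideal $\fa_k$ with $\V(I+\fa_k)\subseteq \V(p)$. The spectral sequence $H^i_I(H^k(N))\Rightarrow H^{i+k}_I(N)$ gives (a), and also (b) with $\fa=\prod\fa_k$.

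For (c), let $K'$ be the Koszul complex on generators of $\fa$, placed in degrees $\le 0$. By (a) and (b),
$$H^j_I(N)=H^j_I(N)/\fa H^j_I(N)\cong H^j_I(K'\otimes N)\cong H^j_{I+\fa}(K'\otimes N).$$
By Proposition \ref{dimzero} this module is $(I+\fa)$-cofinite near $p$. It is an $R/\fa$-module, so it is $I$-cofinite near $p$ by Remark \ref{cof}(a). Completing along $p$ once more gives (c).
\qed

Finally, we prove part (b) of Theorem \ref{near}.

\begin{prop}\label{dimone}
If $M$ is finitely generated and $\dim (M/IM)_p\le 1$, then every $H^j_I(M)$ is $I$-cofinite near $p$.
\end{prop}

{\it Proof:} Passing to $R/\ann M$, we may assume $\dim(R/I)_p\le 1$. By Proposition \ref{dimzero}, no minimal prime of $I$ contains $D(I,M)$. Choose $y\in D(I,M)$ outside all these primes. If $y\notin p$ we are done. Otherwise $p$ is minimal over $I+(y)$, and after inverting an element we may assume that $\sqrt{I+(y)}=p$.

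For $s\notin p$, the map $R_s\to R_{\{s\}}\times R_{sy}$ is flat, and its image on spectra contains $\V(I_s)$. Over the second factor all the $H^j_I(M)$ are cofinite. By Remark \ref{cof}(b), it suffices to show that they become cofinite after completing along $p$. Only finitely many are nonzero, so we may use induction on $j$ and assume that $H^i_I(M)$ is $I$-cofinite for $i<j$.

By Proposition \ref{dimzero}, we can complete along $p$ so that all the modules $H^i_p(M)$ are $p$-cofinite. By Theorem \ref{psy}, the truncation map
$$\tau_{\le j+1}\RG_pM\to\RG_pM$$
is obtained by applying $\RG_p$ to a morphism $N\to M$ in $\Dbf(R)$. Let $C$ be the cone of this morphism. Then
$$H^i_p(N)=0\ \text{ for } i>j+1,\qquad H^i_p(C)=0\ \text{ for } i\le j+1.$$

We claim that $H^i_I(C)=0$ for all $i\le j$. If not, take the least $i$ with $H=H^i_I(C)\ne0$. Then $\Hom_R(R/I,H)\cong\ext^i_R(R/I,C)$ is nonzero and finitely generated. Since $\sqrt{I+(y)}=p$, there is an exact sequence
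$$0=H^i_p(C)\to H\to H_y\to H^{i+1}_p(C)=0.$$
So $y$ acts bijectively on $H$, and hence on $\Hom_R(R/I,H)$. But $y\in p$ lies in the Jacobson radical of the $p$-adically complete ring $R$. This contradicts Nakayama's lemma and proves the claim.

Thus $H^i_I(N)\cong H^i_I(M)$ for $i\le j$, and $H^i_I(N)$ is $I$-cofinite for $i<j$. By Lemma \ref{topcx}, applied with $j+1$ in place of $j$, we can complete along $p$ again so that $H^i_I(N)$ is also $I$-cofinite for all $i>j$. By Remark \ref{cof}(e), $H^j_I(N)\cong H^j_I(M)$ is $I$-cofinite.
\qed

\section{Cofiniteness and Associated Primes}

We now deduce the theorems stated in the introduction. To treat their local and non-local forms together, we let $e$ be $0$ or $1$, and \emph{when $e=1$ we assume that $R$ is semilocal}. In either case a closed subset of $\spec R$ of dimension at most $e$ is finite. Throughout, $M$ and $N$ are finitely generated $R$-modules and $\supp N\subseteq \V(I)$. Taking $i=0$ and $N=R/I$ in the results below gives the corresponding statements for $\ass H^j_I(M)$.

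\begin{thm}\label{finass}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\dim M\le 3+e$;
\item $\dim M/IM\le 2+e$;
\item $\dim M\le j+1+e$.
\end{enumerate}
Then $D=D^j(I,M)$ satisfies $\dim R/D\le e$. For each prime $p$ outside the finite set $\V(D)$, the module $H^j_I(M)_p$ is $I_p$-cofinite and has finite Bass numbers. Moreover, each $\ext^i_R(N,H^j_I(M))$ has a finitely generated submodule whose quotient has finite support. In particular it has finitely many associated primes.
\end{thm}

{\it Proof:} By Theorem \ref{near}, every $p\in \V(D)$ satisfies
\begin{equation}\label{codim}
\dim M_p\ge\max\{3,j+1\}\qquad\text{and}\qquad\dim(M/IM)_p\ge2.
\end{equation}
For a finitely generated module $L$ and $p\in\supp L$ we have $\dim R/p+\dim L_p\le\dim L$. So each hypothesis gives $\dim R/p\le e$. The assertions about primes outside $\V(D)$ follow from the definition of $D$ and Remark \ref{cof}(a).

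Let $E=\ext^i_R(N,H^j_I(M))$ and $D=(s_1,\dots,s_t)$. Each $E_{s_k}$ is finitely generated over $R_{s_k}$. So there is a finitely generated submodule $E'\subseteq E$ with $\supp E/E'\subseteq \V(D)$, and $\ass E\subseteq\ass E'\cup \V(D)$.
\qed

The same argument gives information in every dimension. Bahmanpour and Quy \cite{BQ} showed that only finitely many $p\in\ass H^j_I(M)$ have $\operatorname{ht}(p/I)\le1$. This extends to height two.

\begin{cor}\label{height}
For arbitrary $R$, $M$, $i$ and $j$, only finitely many associated primes $p$ of $\ext^i_R(N,H^j_I(M))$ satisfy $\dim(M/IM)_p\le2$ or $\dim M_p\le\max\{3,j+1\}$.
\end{cor}

{\it Proof:} As above, only finitely many associated primes lie outside $\V(D^j(I,M))$. By \eqref{codim}, a prime of $\V(D^j(I,M))$ which satisfies one of the two inequalities is minimal in that closed set.
\qed

Over factorial rings one gains a further dimension. The next theorem completes the proof of Theorem \ref{main}.

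\begin{thm}\label{ufd}
Suppose that $R$ is locally factorial and $\dim R\le 4+e$. Then $\ass\ext^i_R(N,H^j_I(M))$ is finite for all $i$ and $j$.
\end{thm}

{\it Proof:} Since $R$ is a finite product of domains, we may assume that it is a domain and that $I$ is a nonzero radical ideal. Write $I=\fb\cap J$, where $\fb$ is the intersection of the minimal primes of $I$ of height one and $J$ is the intersection of the others. Then $\fb$ is locally principal and $\dim R/J\le 2+e$. By Theorem \ref{finass}, $\V(D(J,M))$ is finite. Its complement is covered by finitely many open sets $\spec R_s$ with $s\in D(J,M)$ and $\fb R_s$ principal. It therefore suffices to prove the conclusion when $\fb=(f)$ and all the $H^j_J(M)$ are $J$-cofinite.

We may assume $j\ge1$. Put $H=H^j_I(M)$ and $E=\ext^i_R(N,H)$. As $I_f=J_f$, the $R_f$-module $E_f$ is finitely generated. Let $M'=M/\Gamma_I(M)$, so that $H=H^j_I(M')$. Since $I\subseteq(f)$, the element $f$ is a nonzerodivisor on $M'$, and $M'/fM'$ is $I$-torsion. The long exact sequence for multiplication by $f$ shows that $H=fH$, and that $0:_Hf$ is $M'/fM'$ if $j=1$ and zero if $j>1$. From the exact sequence
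$$\ext^i_R(N,0:_Hf)\to E\xrightarrow{\ f\ }E$$
we see that $0:_Ef$ is finitely generated. Every associated prime of $E$ is associated to $0:_Ef$ or to $E_f$, so $\ass E$ is finite.
\qed

Theorem \ref{main2} requires one more step, because a vanishing $H^2_I(M)_p$ with $\dim M_p=3$ is not covered by Theorem \ref{near}. As in \cite{HKM}, the argument rests on the criterion for affineness used in Lemma \ref{cdnear}(b).

\begin{prop}\label{three}
Suppose $\dim M_p\le3$ and $H^2_I(M)_p=0$. Then there is $s\notin p$ such that $H^2_I(M)_P=0$ for all primes $P\supseteq p$ with $s\notin P$.
\end{prop}

{\it Proof:} We may assume $I\subseteq p$. Every such $P$ lies in the image of $\spec R_{\{s\}}$, so it suffices to show that $H^2_I(M)$ vanishes after completing along $p$. By Lemma \ref{topcx} we may assume that $\fa H^3_I(M)=0$ for an ideal $\fa$ with $\V(I+\fa)\subseteq \V(p)$. By the Artin--Rees lemma, there is $k$ such that $M'=\fa^kM$ has no $\fa$-torsion. Choose $z\in\fa$ which is a nonzerodivisor on $M'$.

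Let $(S,\fn)$ be the completion of $R_p$, and put $\hat M=M\otimes S$ and $L=M'\otimes S$. We shall show that $\cd(I,L)\le1$, using the following fact.
\begin{itemize}
\item[($*$)] Let $W$ be a finitely generated $S$-module with $\dim W\le c$. An ideal which kills $H^c_\fn(W)$ also kills $W_Q$ for every prime $Q$ of dimension $c$.
\end{itemize}
Indeed, by local duality, the Matlis dual of $H^c_\fn(W)$ localizes at $Q$ to the Matlis dual of $W_Q$ over $S_Q$.

Suppose $H^3_I(L)\ne0$. By HLVT there is a three-dimensional prime $Q\in\supp L$ with $\dim S/(I+Q)=0$. The module $H^3_\fn(\hat M/Q\hat M)=H^3_I(\hat M/Q\hat M)$ is a quotient of $H^3_I(\hat M)$, so it is killed by $\fa$. By ($*$) we get $z\in Q$. This is impossible, since $Q$ is a minimal prime of $L$. Hence $\cd(I,L)\le2$.

As $H^2_I(\hat M)=0$, the module $H^2_I(L)$ is a quotient of $H^1_I(\hat M/L)$, and so it is killed by $\fa^k$. Right exactness now gives
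$$H^2_I(L)\cong H^2_I(L/\fa^{k+1}L)=H^2_\fn(L/\fa^{k+1}L).$$
Because $z\in\fa$, we have $\dim L/\fa L\le2$. If $\supp L/\fa L$ contained a two-dimensional prime $Q$, then ($*$) would give $\fa^kL_Q=\fa^{k+1}L_Q$. Nakayama's lemma would give $z^kL_Q=0$, which is absurd. So $\dim L/\fa L\le1$, and $H^2_I(L)=0$.

Thus $\cd(I,M'_p)\le1$, and $\cd(I,M')\le1$ near $p$ by Lemma \ref{cdnear}(b). Hence $H^2_I(M)\cong H^2_I(M/M')$ near $p$. Since $\supp M/M'\cap\V(I)\subseteq\V(p)$, this module is $I$-cofinite near $p$ by Theorem \ref{near}(b). It vanishes at $p$, so it vanishes near $p$ by Remark \ref{cof}(d). Completing along $p$ once more finishes the proof.
\qed

\begin{thm}\label{closed}
If $\dim M\le 4+e$, then $\supp H^j_I(M)$ is closed for all $j$.
\end{thm}

{\it Proof:} The modules $H^0_I(M)$ and $\Hom_R(R/I,H^1_I(M))\cong\ext^1_R(R/I,M/\Gamma_I(M))$ are finitely generated. So for $j\le1$ the set $\ass H^j_I(M)$ is finite, and the support is closed.

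Let $j\ge2$, and let $U$ be the complement of the support. It is stable under generalization. By Nagata's topological criterion \cite[Theorem 24.2]{Mat}, it suffices to show that for each $p\in U$ the set $U$ contains a nonempty open subset of $\V(p)$. If $\dim M_p\ge4$, then $\dim R/p\le e$, so $\V(p)$ is finite and $\{p\}$ is open in it. If $\dim M_p\le3$, we use Proposition \ref{three} when $j=2$, and Theorem \ref{near}(a) with Remark \ref{cof}(d) when $j\ge3$.
\qed

We conclude by checking that the bounds are optimal. All of the examples come from the literature.

\begin{ex}\label{katz}
Let $R$ be the localization of $k[s,t,x,y,u,v]$ at the origin, where $k$ is a field. Let $I=(u,v)$ and
$$M=R/(sx^2v^2-(s+t)xyuv+ty^2u^2).$$
Katzman \cite{Kz} proved that $\ass H^2_I(M)$ is infinite. Here $j=2$ and
$$\dim M=5=j+3,\qquad\dim M/IM=4,\qquad\dim R=6.$$
So none of the four bounds in Theorem \ref{main} can be raised. One of the six variables lies outside infinitely many of the associated primes. Inverting it lowers each of the three dimensions, which shows that the bounds for non-local rings cannot be raised either.
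\end{ex}

\begin{ex}\label{mvex}
Let $R$ be the localization of $k[x,y,z,u,v]$ at the origin, $I=(x)\cap(y,z)$, and $p=(x,y,z)$. By \cite[Example 3.8]{MV}, $H^2_I(R)_Q$ is not $I_Q$-cofinite for any of the infinitely many primes $Q\supseteq p$. So the assertion on cofiniteness in Theorem \ref{main} does not extend to case (d). Since $\dim R_p=3$ and $\dim(R/I)_p=2$, the three bounds in Theorem \ref{near} are also optimal.
\end{ex}

\begin{ex}
Bhatt and Ma \cite[Theorem 1.2]{BM} construct a normal domain of dimension five, and a normal local domain of dimension six, each with a height one prime $I$ for which $\supp H^2_I(R)$ is not closed. Hence both bounds in Theorem \ref{main2} are optimal. We do not know whether the support is always closed when $R$ is local and $\dim M/IM=4$, or when $R$ is local and $\dim M=j+3\ge 6$.
\end{ex}

\begin{rmk}
The second example in \cite{Bh} proposes a five-dimensional ramified regular local ring $R$ with $\ass H^j_I(R)$ infinite, which would contradict Theorem \ref{ufd}. That construction starts from the assertion that a local cohomology module of a certain three-dimensional local hypersurface has infinitely many associated primes. This is already excluded by \cite{Mar}.
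\end{rmk}

\end{document}
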